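\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\laurent}{\kappa(\!(t)\!)}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\title[Rigidity of maps, one function at a time]{Rigidity of maps in positive characteristic,\\ one function at a time}
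\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger and Stix proved that a non-constant map between integral varieties in characteristic $p$ is determined, up to Frobenius, by its effect on points. For a quasi-affine target it is also determined by its effect on $\rH^1_\et(-,\bF_p)$, in line with a theorem of Tamagawa. We give a short elementary proof of both statements, based on a common reduction to the affine line over $\bF_p$. The target need not be integral, separated or of finite type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

A basic question of anabelian geometry is how much of a morphism can be recovered from the homomorphism it induces on \'etale fundamental groups. In characteristic $p$ one cannot hope to recover everything, since Frobenius acts trivially on these groups. Tamagawa \cite[Proposition~1.24]{Tam} proved that nothing else is lost for non-constant maps from an integral variety to a quasi-affine one. Achinger and Stix \cite{AS} found that the underlying map of sets is just as rigid, even when the target is not quasi-affine.

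Throughout, $p$ is a prime and $F_X$ is the absolute Frobenius of an $\bF_p$-scheme $X$. We write $|f|$ for the map of sets underlying a morphism $f$, and call $f$ \emph{non-constant} if $|f|$ is. Base points of fundamental groups are suppressed.

This note gives a simpler proof of the following theorem.

\begin{thmABC}[{\cite[Theorem~A]{AS}}]\label{thm:main}
Let $f,g\colon Y\to X$ be morphisms between connected, quasi-compact and quasi-separated $\bF_p$-schemes. Among the conditions
\begin{enumerate}
\item[(a)] $f_*,g_*\colon\pi_1(Y)\to\pi_1(X)$ are conjugate,
\item[(a$'$)] $f_*=g_*$ as maps $\pi_1^\ab(Y)\to\pi_1^\ab(X)$,
\item[(a$''$)] $f^*=g^*$ as maps $\rH^1_\et(X,\bF_p)\to\rH^1_\et(Y,\bF_p)$,
\item[(b)] $|f|=|g|$,
\item[(c)] $F_X^a\circ f=F_X^b\circ g$ for some integers $a,b\geq0$,
\end{enumerate}
one has $\mathrm{(c)}\Rightarrow\mathrm{(a)}\Rightarrow\mathrm{(a')}\Rightarrow\mathrm{(a'')}$ and $\mathrm{(c)}\Rightarrow\mathrm{(b)}$.

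Suppose further that $Y$ is integral and of finite type over a field, that $X$ is integral, separated and of finite type over a possibly different field, and that $f(Y)$ and $g(Y)$ are positive-dimensional. Then:
\begin{enumerate}
\item[(1)] Conditions \textup{(b)} and \textup{(c)} are equivalent.
\item[(2)] If $X$ is quasi-affine, the five conditions are equivalent.
\end{enumerate}
\end{thmABC}

The unconditional implications are formal. Frobenius fixes every point, so (c) implies (b). For an \'etale $X$-scheme $X'$, the relative Frobenius $X'\to F_X^*X'$ is a natural isomorphism \cite[XV, \S1]{SGA5}. Under (c), therefore, $f$ and $g$ give isomorphic pullback functors on finite \'etale covers, which is (a). Abelianizing gives (a$'$), and applying $\Hom_{\mathrm{cont}}(-,\bF_p)$ gives (a$''$).

It remains to deduce (c) from (b) in case (1), and from (a$''$) in case (2). A map with positive-dimensional image is non-constant, so both implications are contained in the next statement.

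\begin{propABC}\label{prop:main}
Let $Y$ be an integral scheme of finite type over a field of characteristic $p$, and let $X$ be any $\bF_p$-scheme. Let $f,g\colon Y\to X$ be morphisms with $f$ non-constant. Assume that
\begin{enumerate}
\item[(i)] $|f|=|g|$, or
\item[(ii)] $X$ is quasi-affine and $f^*=g^*$ on $\rH^1_\et(X,\bF_p)$.
\end{enumerate}
Then $F_X^a\circ f=F_X^b\circ g$ for some $a,b\geq0$.
\end{propABC}

The idea is to forget any base field of $X$ and to compare $f^*z$ with $g^*z$ for one function $z$ at a time. The power of Frobenius relating them could depend on $z$, but adding to $z$ a fixed function with a dominant pole shows that one power works for all $z$ (\S\ref{sec:prelim}). This leaves two statements about a pair of functions. The first is proved by counting roots of polynomials in one variable (\S\ref{sec:top}), and the second by a single identity for Laurent series (\S\ref{sec:AS}).

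\medskip

For schemes of finite type over $\bF_p$, case (i) is due to Stix \cite[Proposition~2.3]{Stix}, and the count in \S\ref{sec:top} is a version of his. It reappears in \cite[\S3.4]{AS}, where it handles targets over a finite field. For other targets, \cite[\S3.3]{AS} gives a second argument with \'etale equivalence relations. Both rest there on a study of fields of constants and on a reduction to smooth curves over an uncountable field. The main point of this note is that the count alone suffices, and that it can be done in the affine plane over the given base field of $Y$. The second argument and these preparations are then unnecessary. Related results for plane curves over $\overline{\bF}_p$, with weaker hypotheses and deeper proofs, are due to Campagna and Dill \cite[Theorems~1.1 and~2.4]{CD}.

Case (ii) goes back to Tamagawa, whose argument we know through \cite[Remark~1.1]{AS}. We take from \cite[\S4]{AS} the use of functions $X\to\bA^1_{\bF_p}$ in this case, and the idea of differentiating the Artin--Schreier equations for $n$-th powers and comparing the exponents $n$ and $n+p$. Our identity \eqref{eq:identity} replaces the preliminary estimates and the three cases of that argument, and we reach (c) without passing through (b). Finally, the substitution in \S\ref{sec:prelim} resembles Nagata's substitution in Noether normalization and the coordinate changes in \cite[Proposition~3.3]{AS}. No result of \cite{AS,CD,Stix,Tam} is used in the proofs.

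\medskip

The following example shows that non-constancy is needed. For the hypotheses on $Y$, and for quasi-affineness in (ii), see the examples in \cite[\S1]{AS}.

\begin{example}
Let $Y$ be the spectrum of an algebraic closure of $\bF_p(\tau)$, with $\tau$ transcendental. The two maps $Y\to\bA^1_{\bF_p}$ given by $\tau$ and $\tau+1$ both land in the generic point, and $\pi_1(Y)$ is trivial. So (a) and (b) hold. Condition (c) fails because $\tau^{p^a}\neq\tau^{p^b}+1$.
\end{example}

\section{Preliminaries on functions}\label{sec:prelim}

From now on, $Y$ is an integral scheme of finite type over a field $K$ of characteristic $p$. We denote by $L$ its function field and by $\Kbar$ an algebraic closure of $K$. For elements of an $\bF_p$-algebra, we write $u\sim v$ if $u^{p^a}=v^{p^b}$ for some $a,b\geq0$. This is an equivalence relation.

\subsection{Reminder on Laurent expansions}

We give a field of Laurent series $\laurent$ the absolute value $\|w\|=2^{-\ord_t(w)}$. Thus $\|w\|>1$ means that $w$ has a pole.

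\begin{lemma}\label{lem:pole}
If $x\in L$ is transcendental over $K$, there are an algebraically closed field $\kappa\supseteq K$ and a $K$-embedding $L\hookrightarrow\laurent$ with $\|x\|>1$.
\end{lemma}

\begin{proof}
Extend $x$ to a transcendence basis $x,x_2,\dots,x_r$ of $L/K$. Let $\kappa$ be the algebraic closure of $K(x_2,\dots,x_r)$ inside an algebraic closure of $L$. The compositum $L\kappa$ is finite over $\kappa(x)$, so it is a function field in one variable over $\kappa$. Its completion at a pole of $x$ is $\laurent$.
\end{proof}

\subsection{Reduction to a pair of functions}

\begin{prop}\label{prop:reduction}
Let $X=\Spec(A)$ be an affine $\bF_p$-scheme, and let $f,g\colon Y\to X$ be morphisms with $f$ non-constant. Suppose that $f^*z\sim g^*z$ for every $z\in A$ such that $f^*z$ is transcendental over $K$. Then $F_X^a\circ f=F_X^b\circ g$ for some $a,b\geq0$.
\end{prop}

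\begin{proof}
The elements of $\dO(Y)$ that are algebraic over $K$ form a field. As $f$ is non-constant, this field does not contain $f^*A$. So there is a $z_0\in A$ with $f^*z_0$ transcendental over $K$, and then $f^*z_0\sim g^*z_0$. Composing $f$ and $g$ with suitable powers of $F_X$, which preserves the hypotheses, we may assume that
\[
 f^*z_0=g^*z_0=:x.
\]
We claim that now $f=g$. By Lemma~\ref{lem:pole}, embed $L$ in $\laurent$ with $\|x\|>1$. Given $z\in A$, choose $N\geq1$ such that $\|x\|^N$ exceeds both $\|f^*z\|$ and $\|g^*z\|$, and put
\[
 u=f^*(z+z_0^N)=f^*z+x^N,\qquad v=g^*(z+z_0^N)=g^*z+x^N.
\]
Then $\|u\|=\|v\|>1$. In particular $u\notin\kappa$, so $u$ is transcendental over $K$, and the hypothesis gives $u^{p^i}=v^{p^j}$ for some $i,j\geq0$. Comparing absolute values, we find $i=j$. Hence $u=v$, that is, $f^*z=g^*z$.
\end{proof}

\section{Topological coincidence}\label{sec:top}

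In this section we prove Proposition~\ref{prop:main} under assumption (i). We use Chevalley's theorem in the following form, which is \cite[Proposition~5.23]{AM} applied to a non-empty affine open subset of $Y$. \emph{If $w_1,\dots,w_r\in\dO(Y)$ are algebraically independent over $K$, there is a non-zero $R\in K[T_1,\dots,T_r]$ such that the image of $(w_1,\dots,w_r)\colon Y(\Kbar)\to\Kbar^r$ contains every point at which $R$ does not vanish.}

\subsection{A pair of functions: counting roots}

\begin{prop}\label{prop:count}
Let $u,v\in\dO(Y)$, with $u$ transcendental over $K$. Suppose that for every $P\in\bF_p[T]$, each zero of $P(u)$ on $Y$ is a zero of $P(v)$. Then $u\sim v$.
\end{prop}

\begin{proof}
Taking for $P$ a minimal polynomial, we see that for $y\in Y(\Kbar)$:
\begin{equation}\label{eq:conj}
 \text{if $u(y)\in\overline{\bF}_p$, then $v(y)$ is conjugate to $u(y)$ over $\bF_p$.}
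\end{equation}

It follows that $u$ and $v$ are algebraically dependent over $K$. Otherwise, let $R(T_1,T_2)$ be given by Chevalley's theorem, and choose $\alpha\in\overline{\bF}_p$ with $R(\alpha,T_2)\neq0$. Then $v$ takes infinitely many values on the points with $u(y)=\alpha$, contrary to \eqref{eq:conj}.

So $\Phi(u,v)=0$ for an irreducible $\Phi\in K[T_1,T_2]$, of total degree $e$ say. Consider the polynomials
\begin{equation}\label{eq:polys}
 \Phi(T,T^{p^m})\quad\text{and}\quad\Phi(T^{p^m},T),\qquad m\geq0,
\end{equation}
which have degree at most $ep^m$. If one of them is zero, then $T_2-T_1^{p^m}$ or $T_1-T_2^{p^m}$ divides $\Phi$, and so equals $\Phi$ up to a scalar. Then $u\sim v$, as required.

Suppose that none of them is zero. By Chevalley's theorem for $u$ alone, the map $u\colon Y(\Kbar)\to\Kbar$ omits only a finite number $c$ of values. Let $s\geq1$, and let $\alpha=u(y)$ be a value lying in $\bF_{p^{2s}}$. By \eqref{eq:conj}, $\beta=v(y)$ equals $\alpha^{p^i}$ for some $0\leq i<2s$, and then also $\alpha=\beta^{p^{2s-i}}$. One of $i$ and $2s-i$ is at most $s$. Thus the zero $(\alpha,\beta)$ of $\Phi$ has the form $(\tau,\tau^{p^m})$ or $(\tau^{p^m},\tau)$, where $0\leq m\leq s$ and $\tau$ is a root of the corresponding polynomial in \eqref{eq:polys}. Counting the values $\alpha$ gives
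\[
 p^{2s}-c\ \leq\ 2(s+1)\,e\,p^s,
\]
which is false for large $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}(i)}

Let $\eta$ be the generic point of $Y$. Choose $y\in Y$ with $f(y)\neq f(\eta)$, and an affine open neighbourhood $U=\Spec(A)$ of $f(y)$. The open subscheme $V=f^{-1}(U)=g^{-1}(U)$ contains $y$ and $\eta$, so $f\colon V\to U$ is non-constant.

For $z\in A$ and $P\in\bF_p[T]$, the functions $P(f^*z)=f^*P(z)$ and $P(g^*z)=g^*P(z)$ have the same zeros on $V$, because $|f|=|g|$. Proposition~\ref{prop:count} therefore verifies the hypothesis of Proposition~\ref{prop:reduction} for $f,g\colon V\to U$. We obtain $a,b\geq0$ such that $F_X^a\circ f$ and $F_X^b\circ g$ agree on $V$.

These two morphisms have the same underlying map on all of $Y$. So the two pullbacks of a local section of $\dO_X$ are defined on the same open subset of $Y$, and they agree on its intersection with $V$. Since $Y$ is integral, they are equal. Hence $F_X^a\circ f=F_X^b\circ g$. \qed

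\begin{rmk}
The proof also gives the characteristic $0$ statement of \cite[\S3]{AS}: in that case a non-constant $f$ with $|f|=|g|$ equals $g$. Read $\sim$ as equality, and in Proposition~\ref{prop:count} use $P=T-\alpha$ with $\alpha\in\bZ$. No count is needed, since $\Phi(T,T)$ then vanishes at almost all integers.
\end{rmk}

\section{Artin--Schreier classes}\label{sec:AS}

We turn to assumption (ii). Write $\wp$ for the additive map $h\mapsto h^p-h$.

\subsection{A pair of Laurent series}

Let $\kappa$ be a perfect field of characteristic $p$. The derivation $D=t\,\frac{d}{dt}$ of $\laurent$ satisfies $\|Dw\|\leq\|w\|$, and its kernel consists of the $p$-th powers.

\begin{prop}\label{prop:local}
Let $u,v\in\laurent$, at least one of which has a pole. If $u^n-v^n\in\wp\bigl(\laurent\bigr)$ for all $n\geq1$, then $u\sim v$.
\end{prop}

\begin{proof}
We use induction on the sum of the pole orders of $u$ and $v$, where a series without a pole contributes $0$. By symmetry assume $\|u\|\geq\|v\|$, so that $\|u\|>1$. If $u=u_1^p$, then $u^n-u_1^n=\wp(u_1^n)$, and the induction hypothesis applies to the pair $u_1,v$. We may therefore assume $Du\neq0$, and we show that then $u=v$.

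For $m\geq0$, write $u^{pm+1}-v^{pm+1}=h_m^p-h_m$. Either $\|h_m\|\leq1$, or $\|h_m\|^p=\|h_m^p-h_m\|\leq\|u\|^{pm+1}$. In both cases $\|h_m\|\leq\|u\|^{m+1}$. Applying $D$, we get
\[
 w_m:=u^{pm}Du-v^{pm}Dv=-Dh_m,\qquad\text{hence}\qquad\|w_m\|\leq\|u\|^{m+1}.
\]
Now eliminate $Dv$ from two consecutive terms:
\begin{equation}\label{eq:identity}
 u^{pm}\,(u-v)^p\,Du=w_{m+1}-v^pw_m.
\end{equation}
The right side has absolute value at most $\|u\|^{m+1+p}$, so
\[
 \|u-v\|^p\,\|Du\|\ \leq\ \|u\|^{\,p+1-(p-1)m}.
\]
Letting $m\to\infty$ gives $u=v$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}(ii)}

Put $A=\dO(X)$. As $X$ is quasi-affine, $X\to\Spec(A)$ is an open immersion. Composing $f$ and $g$ with it preserves the hypotheses. Since it is a monomorphism and commutes with Frobenius, we may assume $X=\Spec(A)$.

For any $\bF_p$-scheme $S$, the Artin--Schreier sequence yields an exact sequence
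\[
 \dO(S)\xrightarrow{\ \wp\ }\dO(S)\xrightarrow{\ \delta\ }\rH^1_\et(S,\bF_p),
\]
natural in $S$. Let $z\in A$ be such that $u=f^*z$ is transcendental over $K$, and put $v=g^*z$. For every $n\geq1$,
\[
 \delta(u^n-v^n)=f^*\delta(z^n)-g^*\delta(z^n)=0,
\]
so $u^n-v^n\in\wp(\dO(Y))$. By Lemma~\ref{lem:pole} we can embed $L$ in $\laurent$ so that $u$ has a pole, and Proposition~\ref{prop:local} gives $u\sim v$. Proposition~\ref{prop:reduction} now applies. This completes the proof of Proposition~\ref{prop:main}, and with it that of Theorem~\ref{thm:main}. \qed

\end{document}
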